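\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Doubly Exponential Upper and Lower Bounds for\\ Quantum Local Decoding from Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally decodable code (LDC) lets a receiver recover any message bit with a few queries to a corrupted codeword. If the corruption is a constant fraction of insertions and deletions, then no constant number of classical queries is enough, however long the code (Gupta, \emph{STOC 2024}). We ask whether this remains true for quantum queries, in the model of Kerenidis and de Wolf (\emph{JCSS, 2004}).

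It does not. We construct a binary code of length $2^{2^{n+O(1)}}$ for $n$-bit messages that is decoded from a constant fraction of adversarial insertions and deletions with \emph{one} quantum query. We then prove that doubly exponential length is necessary. For one query the optimal length is $2^{2^{\Theta(n)}}$. For every constant $q$, a code with a $q$-query quantum decoder has length at least $\exp(\exp(n^{\Omega(1/q)}))$. The top exponent must tend to zero with $q$: we give codes of length $\exp(\exp(O(n^{1/(1+\lfloor\log q\rfloor)})))$ that tolerate an $\Omega(1/q^2)$ fraction of errors.

The lower bound holds for all decoders computed by bounded low-degree polynomials. Its main step shows that any string of length $m$ can be perturbed by random insertions so that the low-order moments of its Fourier transform have $L^1$ norm polynomial in $\log\log m$.
\end{abstract}

\section{Introduction}

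Locally decodable codes \cite{KT00} are error-correcting codes $C:\{\pm1\}^n\to\{\pm1\}^m$ in which each message bit can be read from a small number $q$ of positions of a corrupted codeword. The central question about them is how the length $m$ depends on $q$. For \emph{Hamming} errors, one query is not enough at any length \cite{KT00}, two queries need length $2^{\Theta(n)}$ \cite{KW04}, and three queries allow length $\exp(n^{o(1)})$ \cite{Efr12}.

Insertions and deletions (\emph{insdels}) are harder to handle, because the decoder does not know which codeword position it is reading. Ostrovsky and Paskin-Cherniavsky \cite{OP15} introduced insdel LDCs and constructed codes of polynomial length with $\mathrm{polylog}(n)$ queries. Block et al.\ \cite{BBGKZ20} reproved this and conjectured that a constant number of queries is impossible. Blocki et al.\ \cite{BCGLZZ21} proved that constant $q$ forces $m\ge\exp(n^{\Omega(1/q)})$. Gupta \cite{Gup24} then proved the conjecture: if $q$, the error fraction and the decoder's advantage are fixed, then $n$ is bounded by a constant.

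These lower bounds concern classical decoders. Kerenidis and de Wolf \cite{KW04} defined \emph{locally quantum-decodable codes} (LQDCs), in which the codeword is still a classical string but the decoder queries it in superposition. They showed that for Hamming errors one quantum query behaves like two classical ones: the optimal length is again $2^{\Theta(n)}$. This suggests that a few quantum queries should not help against insdels either. However, the proofs in \cite{BCGLZZ21,Gup24} analyze the tuple of positions that the decoder reads, and a quantum query can involve every position at once. This paper answers the following question.

\begin{center}
\emph{Can a constant number of quantum queries decode from insertions and deletions,\\ and if so, how long must the code be?}
\end{center}

To our knowledge, no such code was known, and the only lower bounds were those inherited from Hamming errors. These give $m=2^{\Omega(n)}$ for $q=1$, and we know of no superpolynomial bound for $q\ge2$.

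We write $\ED(y,y')$ for the least number of insertions and deletions that turn $y$ into $y'$. A quantum query to a string $y$ of signs is the unitary $|c,t\rangle\mapsto y_t^{\,c}\,|c,t\rangle$, where $c\in\{0,1\}$.

\begin{definition}[Insdel LQDC]
Let $\delta\in(0,1]$ and $\eps\in(0,1/2]$. A map $C:\{\pm1\}^n\to\{\pm1\}^m$ is a \emph{$(q,\delta,\eps)$-insdel LQDC} if there is a quantum algorithm $\Dec$ making at most $q$ queries such that
\[
\Pr[\Dec^{y}(m',i)=x_i]\ge \tfrac12+\eps
\]
for every message $x$, every $i\in[n]$, and every $y\in\{\pm1\}^{m'}$ with $\ED(C(x),y)\le\delta m$.
\end{definition}

The decoder may be adaptive, and its workspace and running time are unrestricted. All lower bounds below assume $m\ge16$.

\subsection{Our results}

\subsubsection{Tight bounds for one query}

\begin{theorem}\label{thm:one}
\begin{enumerate}
\item For every $n$ and $\delta\le1/300$ there is an explicit code with $\log m=2^{n+1}\log\lceil1/\delta\rceil$ for which one quantum query recovers the entire message from any $\delta m$ insdels, with probability at least $1-18\delta$.
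\item Every $(1,\delta,\eps)$-insdel LQDC satisfies $n=O\big(\delta^{-2}\eps^{-2}\log(\delta^{-1}\log m)\big)$.
\end{enumerate}
In particular, for fixed $\delta\le 1/300$ and $\eps\le1/6$ the optimal length is $2^{2^{\Theta(n)}}$.
\end{theorem}

By Gupta's theorem, this single quantum query cannot be replaced by any constant number of classical queries, even if the code is redesigned and made arbitrarily long.

\subsubsection{Bounds for $q\ge2$ queries}

For Hamming errors, a second quantum query reduces the length from $2^{\Theta(n)}$ to $\exp(n^{o(1)})$ \cite{KW04,Efr12}. Our main theorem shows that for insdels the length stays doubly exponential for every constant $q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that every $(q,\delta,\eps)$-insdel LQDC satisfies
\[
n\le \eps^{-2}\Big(\frac q\delta\,\log\log m\Big)^{C_0q}.
\]
For constant $q,\delta,\eps$ this gives $m\ge\exp(\exp(\Omega(n^{1/(C_0q)})))$. The bound holds even if the only errors are insertions.
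\end{theorem}

Additional queries do improve the top exponent.

\begin{theorem}\label{thm:upper}
Let $h\ge1$, $q=2^{h-1}$ and $\delta\le1/(300q^2)$. For every $n$ there is an explicit $(q,\delta,1/6)$-insdel LQDC with
\[
\log\log m\le\lceil n^{1/h}\rceil+\log\big(2h\log\lceil1/\delta\rceil\big).
\]
\end{theorem}

Table~\ref{tab} compares these results with the other three models. Theorem~\ref{thm:main} also applies when $q$ grows, and it immediately gives the following.

\begin{corollary}
For constant $\delta,\eps$, every $(q,\delta,\eps)$-insdel LQDC of length $m\le\exp(\exp(\mathrm{polylog}\,n))$ has $q=\Omega(\log n/\log\log n)$.
\end{corollary}

The same query bound was proved in \cite{BCGLZZ21} for classical decoders and polynomial length. Since $\mathrm{polylog}(n)$ classical queries suffice at polynomial length \cite{OP15}, quantum queries can save at most a polynomial in that regime.

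\begin{table}[h]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Hamming errors} & \multicolumn{2}{c}{Insdel errors}\\
 & classical & quantum & classical & quantum (this paper)\\ \hline
$q=1$ & impossible & $2^{\Theta(n)}$ & impossible & $\exp(\exp(\Theta(n)))$\\
$q=2$ & $2^{\Theta(n)}$ & $\le\exp(n^{o(1)})$ & impossible & $\exp(\exp(n^{\Theta(1)}))$\\
constant $q\ge3$ & $\le\exp(n^{o(1)})$ & $\le\exp(n^{o(1)})$ & impossible & $\exp(\exp(n^{\Theta_q(1)}))$
\end{tabular}
\caption{Optimal code length for a small constant fraction of errors.}\label{tab}
\end{table}

\subsubsection{Implications for locally correctable codes}

In a locally \emph{correctable} code the map $C$ is injective and the decoder must output a requested bit of $C(x)$. The code of Theorem~\ref{thm:one} is locally correctable, since its decoder learns all of $x$.

The lower bounds carry over by the reduction of \cite{BGT17,BCGLZZ21}, which does not depend on the type of query. Distinct codewords must differ in more than $\delta m/2$ positions, since otherwise one is a legal corruption of the other. By Dudley's theorem \cite{Dud78}, any $2^n$ binary strings with this distance shatter a set of $\Omega(n/\log(4/\delta))$ coordinates. Choosing one codeword for each pattern on that set gives an LQDC. Hence Theorem~\ref{thm:one}(2) and Theorem~\ref{thm:main} hold for local correction, with $n$ replaced by $\Omega(n/\log(4/\delta))$.

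\subsubsection{Oblivious channels and private keys}

The errors used for Theorem~\ref{thm:main} depend on the codeword. A channel that ignores the codeword gives the full one-query bound, and a singly exponential bound for larger $q$.

\begin{theorem}\label{thm:obl}
For all $m$ and $\delta$ there is a channel that inserts $\lfloor\delta m\rfloor$ random symbols, at positions independent of its input, with the following property. Suppose that a code and a $q$-query quantum decoder, which may share a secret key, recover a random bit of a random message over this channel with probability at least $1/2+\eps$. Then $n\le\eps^{-2}(q\delta^{-1}\log m)^{O(q)}$. If $q=1$, then $n=O\big(\delta^{-2}\eps^{-2}\log(\delta^{-1}\log m)\big)$.
\end{theorem}

\subsection{Overview of techniques}

\paragraph{One query measures a scale}
Take a square wave whose runs have length $L$. After a few insdels, it is still almost constant on most windows much shorter than $L$, and almost balanced on most windows much longer than $L$. One query turns the received word into a quantum state, and a measurement in the Haar basis then reveals the order of magnitude of $L$. We give each message its own order of magnitude, which needs $\log m\approx2^n$.

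\paragraph{Using more queries}
The run length may vary slowly along the codeword. Its order of magnitude then carries about $\log\log m$ slowly varying binary signals. Two queries to the codeword simulate one query to any of these signals, so each signal can itself be a wave of varying run length. Every level of this recursion doubles the number of queries and multiplies the message length by about $\log\log m$.

\paragraph{From moments to information}
The expected output of a $q$-query decoder is a bounded polynomial of degree $d=2q$. Under random errors it therefore depends only on the moments $\cM(\omega_1,\dots,\omega_r)=\E[\wh Z(\omega_1)\cdots\wh Z(\omega_r)]$, $r\le d$, of the Fourier transform of the received word $Z$. Suppose that $\|\cM\|_1\le\Lambda$ for every message, and that $|\cM|$ lies below a fixed function of integral $D$. We show that $n$ is then at most about $\Lambda^2\log D$. Informally, the decoder can be simulated from $\Lambda^2$ sampled frequency tuples, each worth $\log D$ bits.

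\paragraph{Designing the error distribution}
We shift each dyadic block $I$ of the codeword by an independent random amount of order $\sigma_I$, at a cost of $O(\sigma_I)$ insertions. Taking $\sigma_I\approx|I|/\log m$ is affordable and gives $D=(\log m)^{O(d)}$. For $d=2$, one large shift of the whole word also gives $\Lambda=O(1/\delta)$, by Parseval's identity. This settles the case $q=1$.

\paragraph{The case $q\ge2$}
Here we need $\Lambda=(\log\log m)^{O(d)}$, so we cannot lose a constant factor, or even an additive constant, at each of the $\log m$ levels. We work with cumulants, which add when independent blocks are concatenated. Going up the dyadic tree, we choose $\sigma_I$ just large enough to bring their $L^1$ norms back below a fixed threshold. To bound the total cost we use an entropy potential. Each shift forced in this way lowers the potential in proportion to its cost, and the potential has range only $O(\log D)$ per position.

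There is one complication. A shift also creates new cumulants out of lower-order ones, and these may oscillate too much to be entered into the potential. We enter only their average over the block. The oscillating remainder is washed out after $O(\log\log m)$ further levels, and we control it until then by repeating a small fraction of each shift on those levels.

\subsection{Open questions}

\paragraph{The top exponent} For $q\ge2$ we do not determine $\log\log m$ exactly. Our bounds place it between $n^{\Omega(1/q)}$ and $O(n^{1/(1+\lfloor\log q\rfloor)})$. Also, the upper bound needs $\delta=O(1/q^2)$. For a fixed $\delta$ and large $q$ we can only use fewer levels of the recursion.

\paragraph{Deletions only} Our constructions handle both kinds of error, but our lower bounds use insertions. We do not know whether Theorem~\ref{thm:main} holds against an adversary that can only delete.

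\paragraph{Private keys} For $q\ge2$, can a shared key bring the length down to singly exponential, as Theorem~\ref{thm:obl} would allow?

\subsection{Further discussion about related work}

Our lower bounds use two ideas from the classical setting. The first is to randomize blocks independently at every dyadic scale, so that only $(\log m)^{O(q)}$ query patterns can be told apart. This is due to Blocki et al.\ \cite{BCGLZZ21}, and Lemma~\ref{lem:envelope} is a Fourier-side version of their anti-concentration bound. Wang et al.\ \cite{WWYZ26} prove a related Hilbert--Schmidt bound for a multiscale edit channel, in work on pseudorandom codes. The second idea is to spend the error budget on the scales where a potential function changes. This is due to Gupta \cite{Gup24}, who uses a variance increment. Entropy increments over scales appear in \cite{GHL21}. The $L^1$ bound on cumulants in Section~\ref{sec:main} is, as far as we know, new.

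On the construction side, square waves with widely separated periods are a standard source of strings that are far apart in edit distance \cite{BM14,BGH17}. The compute, phase, uncompute pattern in our recursion is that of recursive Fourier sampling \cite{BV97}.

Bri\"et and de Wolf \cite{BW09} study a different quantum model for Hamming errors, in which the codeword is a quantum state and the decoder measures $q$ of its qubits. They show that for constant $q$ it is not much stronger than the classical model. Other ways of relaxing insdel LDCs include decoders that may abort \cite{BBCGLZZ23} and amortized decoding \cite{BZ25}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves the lemma that turns moment bounds into length bounds. Section~\ref{sec:codes} gives the constructions. Section~\ref{sec:channel} defines the error distribution. Section~\ref{sec:obl} proves the one-query and private-key lower bounds, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

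\section{Notation and Preliminary Lemmas}\label{sec:prelim}

Positions in a string are numbered from $0$, and $\log$ has base $2$. By \cite{BBCMW01}, the expected output of a $q$-query quantum algorithm with outputs in $\{\pm1\}$ is a real multilinear polynomial of degree at most $2q$ in the input signs. Being multilinear, it is bounded by $1$ on the whole solid cube.

We use Bernstein's inequality in two forms. A polynomial $P$ of degree at most $d$ has $|P'(0)|\le d\max_{[-1,1]}|P|$. A trigonometric polynomial $P$ of period $1$ and degree at most $\ell$ has $\|P'\|_\infty\le2\pi\ell\|P\|_\infty$.

\paragraph{Fourier analysis}
Let $\T=\mathbb R/\Z$ with its uniform probability measure, let $|\Omega|$ be the distance from $\Omega$ to $\Z$, and let $e(\theta)=\exp(2\pi\mathrm i\theta)$. For finitely supported $f:\Z\to\mathbb C$ put $\wh f(\omega)=\sum_tf(t)e(\omega t)$.

For $\omega\in\T^r$ and $B\subseteq[r]$, write $\omega_B=(\omega_k)_{k\in B}$ and $\Omega_B=\sum_{k\in B}\omega_k$. We often use the measure-preserving coordinates $\alpha=(\omega_1,\dots,\omega_{r-1})$ and $\Omega=\Omega_{[r]}$. When $r=1$, the variable $\alpha$ ranges over a single point. The \emph{profile} of a continuous function $F$ on $\T^r$ is
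\[
F^\flat(\Omega)=\int|F(\alpha,\Omega)|\,d\alpha .
\]
Let $\cP_r$ be the set of partitions of $[r]$, and let $\cP_r^+$ be those with at least two parts. If $F(\omega)=\prod_{B\in\pi}F_B(\omega_B)$, then $F^\flat$ is the convolution of the profiles $F_B^\flat$. Hence $\|F\|_1=\prod_B\|F_B\|_1$. Moreover, for distinct parts $B_1,B_2$ and $(p,p')\in\{(2,2),(\infty,1)\}$,
\begin{equation}\label{eq:young}
\|F^\flat\|_\infty\le\|F_{B_1}^\flat\|_p\,\|F_{B_2}^\flat\|_{p'}\prod_{B\ne B_1,B_2}\|F_B\|_1 .
\end{equation}

\paragraph{Cumulants}
The joint cumulant of bounded complex random variables is
\[
\cum(X_1,\dots,X_r)=\sum_{\pi\in\cP_r}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\E\prod_{k\in B}X_k .
\]
It is multilinear and additive over sums of independent vectors. For $r\ge2$ it is unchanged when constants are added to the variables. Its modulus is at most $r^r\prod_k\|X_k\|_\infty$. We use the moment formula and the law of total cumulance \cite{Bri69}:
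\begin{align}
\E[X_1\cdots X_r]&=\sum_{\pi\in\cP_r}\prod_{B\in\pi}\cum(X_B),\label{eq:moments}\\
\cum(X_1,\dots,X_r)&=\sum_{\pi\in\cP_r}\cum\big(\cum(X_B\mid U):B\in\pi\big).\label{eq:total}
\end{align}

\paragraph{Random shifts}
For an integer $\sigma\ge1$, let $\mu_\sigma$ be the law of the sum of two independent uniform elements of $\{0,\dots,\sigma-1\}$. For real $\sigma>0$ put
\[
g_\sigma(\Omega)=\min\{1,(2\sigma|\Omega|)^{-2}\},\qquad \eta_\sigma(\Omega)=\min\{1,\sigma|\Omega|\}.
\]
Note that $\|g_\sigma\|_1\le2/\sigma$ and $|\Omega|\,g_\sigma(\Omega)\le1/(2\sigma)$.

\begin{lemma}\label{lem:kernel}
We have $\max_t\mu_\sigma(t)=\|\wh\mu_\sigma\|_1=1/\sigma$ and $|\wh\mu_\sigma|\le g_\sigma$. If $\sigma\ge2$, then $1-|\wh\mu_\sigma|^2\ge\eta_\sigma^2/2$.
\end{lemma}
\begin{proof}
Let $u,u'$ be independent and uniform on $\{0,\dots,\sigma-1\}$. Then
\[
|\wh\mu_\sigma(\Omega)|=|\E\,e(\Omega u)|^2=\Big(\frac{\sin\pi\sigma\Omega}{\sigma\sin\pi\Omega}\Big)^2 .
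\]
The first assertions follow from Parseval's identity and $\sin\pi|\Omega|\ge2|\Omega|$. Now let $\sigma\ge2$. If $\sigma|\Omega|\le1/2$, then
\[
1-|\wh\mu_\sigma(\Omega)|=2\,\E\sin^2(\pi\Omega(u-u'))\ge8|\Omega|^2\,\frac{\sigma^2-1}6\ge\sigma^2|\Omega|^2 .
\]
Otherwise $|\wh\mu_\sigma(\Omega)|\le(\sigma\sin\frac\pi{2\sigma})^{-2}\le1/2$.
\end{proof}

The following recursion occurs twice. For $\beta\ge1$ define
\begin{equation}\label{eq:rec}
\mathsf S_1(\beta)=1,\qquad \mathsf A_r(\beta)=\beta\,\mathsf S_r(\beta),\qquad
\mathsf S_r(\beta)=\sum_{\pi\in\cP_r^+}(26|\pi|)^{|\pi|}\prod_{B\in\pi}\mathsf A_{|B|}(\beta)\quad(r\ge2).
\end{equation}

\begin{lemma}\label{lem:rec}
We have $\mathsf A_r(\beta)\le(52\beta r^2)^{2r}$ and $\sum_{\pi\in\cP_r}\prod_{B\in\pi}\mathsf A_{|B|}(\beta)\le2\mathsf A_r(\beta)$.
\end{lemma}
\begin{proof}
Unrolling \eqref{eq:rec} writes $\mathsf A_r$ as a sum over rooted trees with $r$ labeled leaves in which each internal node has at least two children. Each node contributes a factor $\beta$, and a node with $k\ge 2$ children contributes a further $(26k)^k$. Such a tree has fewer than $2r$ nodes, so its weight is at most $(26\beta r)^{2r}$. It is determined by a list of parents, so there are at most $(2r)^{2r}$ trees. For the second bound, the one-part partition contributes $\mathsf A_r$ and the others contribute at most $\mathsf S_r$.
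\end{proof}

For a random, finitely supported $Z:\Z\to[-1,1]$, its \emph{$r$-th Fourier moment} is the function $\cM^r(\omega)=\E\prod_{k\le r}\wh Z(\omega_k)$ on $\T^r$.

\begin{lemma}\label{lem:info}
For each $x\in\{\pm1\}^n$ let $Z_x$ be a random vector in $[-1,1]^{m'}$ with Fourier moments $\cM_x^r$. Let $p_1,\dots,p_n$ be real polynomials of degree at most $d$, bounded by $1$ on $[-1,1]^{m'}$, such that
\[
\E_x\sum_{i}x_i\,\E\,p_i(Z_x)\ge2\eps n
\]
for uniform $x$. Let $\Lambda,D\ge1$. Suppose that for $1\le r\le d$ and all $x$ we have $\|\cM^r_x\|_1\le\Lambda$ and $|\cM^r_x|\le\mathcal H^r$, where $\mathcal H^r$ does not depend on $x$ and $\|\mathcal H^r\|_1\le D$. Then
\[
n\le8\,\eps^{-2}d^2(6d)^{2d}\Lambda^2\ln(2D).
\]
\end{lemma}
\begin{proof}
Write $p_i(z)=p_i(0)+\sum_{r=1}^dT_{i,r}(z,\dots,z)$ with $T_{i,r}$ symmetric and $r$-linear. For $v_1,\dots,v_r\in[-1,1]^{m'}$, the polynomial $p_i(\sum_k\xi_kv_k/r)$ is bounded by $1$ for $\xi\in[-1,1]^r$. Its coefficient of $\xi_1\cdots\xi_r$ is $r!\,r^{-r}\,T_{i,r}(v_1,\dots,v_r)$. Bernstein's inequality in each variable bounds this coefficient by $d^r$, so $|T_{i,r}(v_1,\dots,v_r)|\le(\mathrm ed)^r$. Splitting into real and imaginary parts, we get $|T_{i,r}|\le L:=(6d)^d$ on complex vectors with entries of modulus at most $1$.

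Let $\tau_{i,r}(\omega)$ be the value of $T_{i,r}$ on the $r$ vectors $t\mapsto e(-\omega_kt)$. Fourier inversion gives
\[
\E\,T_{i,r}(Z_x,\dots,Z_x)=\int\cM^r_x(\omega)\,\tau_{i,r}(\omega)\,d\omega .
\]
Put $S_{x,r}=\sum_ix_i\tau_{i,r}$ and $\lambda=L\sqrt{8n\ln(2D)}$. Fix $\omega$. Hoeffding's inequality for the real and imaginary parts gives $\Pr_x[|S_{x,r}(\omega)|>\lambda]\le4\exp(-\lambda^2/(4nL^2))=D^{-2}$. Also $\E_x|S_{x,r}(\omega)|^2\le nL^2$. By Cauchy--Schwarz,
\[
\E_x\big[\,|S_{x,r}(\omega)|\,\mathbf 1_{|S_{x,r}(\omega)|>\lambda}\big]\le L\sqrt n/D .
\]
We bound $|\cM_x^r|$ by $\mathcal H^r$ on the set where $|S_{x,r}|>\lambda$, and use $\|\cM^r_x\|_1\le\Lambda$ elsewhere. The constant terms $x_ip_i(0)$ have mean zero, so
\[
2\eps n\le\sum_{r=1}^d\E_x\int|\cM^r_x|\,|S_{x,r}|\le d\,(\Lambda\lambda+L\sqrt n)\le2d\Lambda\lambda .
\]
Solving for $n$ proves the lemma.
\end{proof}

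\section{Constructions of Insdel LQDCs}\label{sec:codes}

In this section we prove Theorem~\ref{thm:upper} and Theorem~\ref{thm:one}(1). Set
\[
b=\lceil n^{1/h}\rceil,\qquad A=2^b,\qquad \rho=\lceil1/\delta\rceil,\qquad B_j=\rho^{2j},\qquad m=B_{hA}.
\]
This $m$ has the size claimed in both theorems. An \emph{$L$-block} is an interval of positions $[kL,(k+1)L)$ with $k\in\Z$. Functions on $\{0,\dots,m-1\}$ carry the norm $\|f\|^2=\frac1m\sum_t|f(t)|^2$, so the constant function $1$ is the uniform superposition.

Let $E_j$ be averaging over $B_j$-blocks. The operators $\Pi_j=E_j-E_{j+1}$, for $0\le j<hA$, are mutually orthogonal projections. Let $\sq_j(t)=(-1)^{\lfloor t/(\rho B_j)\rfloor}$. For $0\le a<A$ and $i\in[b]$, let $\chi_i(a)$ be $-1$ if the $i$-th binary digit of $a$ is $1$, and $+1$ otherwise.

\paragraph{Encoder}
Pad the message to $b^h$ bits and index them by words $u\in[b]^h$. For such $u$ let $f_u$ be the constant function $x_u$. For a word $u$ of length $k<h$, define $a_u(t)\in\{0,\dots,A-1\}$ and $f_u$ by
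\[
\chi_i(a_u(t))=f_{ui}(t)\ \text{ for all }i\in[b],\qquad f_u(t)=\sq_{kA+a_u(t)}(t).
\]
The codeword is $f_\varnothing$. By downward induction on $k=|u|$, the function $f_u$ is constant on $\rho B_{kA}$-blocks and $a_u$ is constant on $\rho B_{(k+1)A}$-blocks.

\paragraph{Decoder}
The decoder truncates the received word, or pads it with $1$'s, to get a word $y$ of length $m$. This costs no queries. For $k<h$ and $i\in[b]$ define the self-adjoint unitary
\[
M_{k,i}=\mathrm{Id}-2\sum_{a:\ \chi_i(a)=-1}\Pi_{kA+a}.
\]
Let $Q_\varnothing$ be multiplication by $y$, and let $Q_{ui}=Q_u\,M_{|u|,i}\,Q_u$. The unitary $Q_u$ uses $2^{|u|}$ queries. To decode $x_{ui}$, where $|u|=h-1$, the decoder prepares the state $Q_u1$ and measures the observable $M_{h-1,i}$.

\paragraph{Analysis}
We have $\ED(f_\varnothing,y)\le2\delta m$, and both words have length $m$. So there is an increasing matching between equal symbols that leaves at most $\delta m$ positions of each word unmatched. Extend it to a nondecreasing map $\phi$ from the positions of $y$ to the positions of $f_\varnothing$, and put $\wt f_u=f_u\circ\phi$. Then $\|y-\wt f_\varnothing\|\le2\sqrt\delta$.

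If $f$ is constant on $\rho L$-blocks, then $f\circ\phi$ changes value at most $m/(\rho L)$ times, because $\phi$ is monotone. Therefore:
\begin{equation}\label{eq:changes}
\text{the $L$-blocks on which $f\circ\phi$ is not constant cover at most $\delta m$ positions.}
\end{equation}

Fix $u$ with $|u|=k<h$. Call a $B_{(k+1)A}$-block $V$ \emph{clean} if $a_u\circ\phi$ is constant on it, and let $j(V)$ be $kA$ plus this constant.

\begin{claim}\label{clm:band}
$\displaystyle\sum_{V\text{ clean}}\big\|(\mathrm{Id}-\Pi_{j(V)})(\mathbf 1_V\wt f_u)\big\|^2\le5\delta$.
\end{claim}
\begin{proof}
Fix a clean $V$, and let $j=j(V)$ and $v=\mathbf 1_V\wt f_u$. On $V$ we have $v=\sq_j\circ\phi$. By orthogonality,
\[
\|v-\Pi_jv\|^2=\|v-E_jv\|^2+\|E_{j+1}v\|^2 .
\]

Let $\mathrm{span}(V)=\phi(\max V)-\phi(\min V)$. On $V$ the function $v$ changes sign at most $\mathrm{span}(V)/(\rho B_j)+1$ times. Only the $B_j$-blocks that contain a sign change contribute to the first term. Hence
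\[
m\|v-E_jv\|^2\le\mathrm{span}(V)/\rho+B_j\le(\mathrm{span}(V)+|V|)/\rho .
\]
The spans add up to at most $m$, so the first terms sum to at most $2\delta$.

Next consider a $B_{j+1}$-block $V'\subseteq V$. Its contribution to $m\|E_{j+1}v\|^2$ is at most $|\sum_{t\in V'}v(t)|$, since $|v|\le1$. Let $V''$ be the smallest interval containing the images of the matched positions of $V'$. The sum of $\sq_j$ over $V''$ has modulus at most $\rho B_j=|V'|/\rho$. It differs from $\sum_{t\in V'}v(t)$ by at most the number of unmatched positions in $V'$ and in $V''$. The intervals $V''$ for different $V'$ are disjoint. So the second terms sum to at most $1/\rho+2\delta\le3\delta$.
\end{proof}

\begin{claim}\label{clm:mult}
If $|g|\le1$ and $g$ is constant on $B_{(k+1)A}$-blocks, then $\|M_{k,i}(g\wt f_u)-g\wt f_{ui}\wt f_u\|\le5\sqrt\delta$.
\end{claim}
\begin{proof}
The unitary $M_{k,i}$ acts separately on each $B_{(k+1)A}$-block $V$. If $V$ is clean, then $\wt f_{ui}$ equals the constant $\chi_i(j(V)-kA)$ on $V$, and $M_{k,i}$ multiplies the range of $\Pi_{j(V)}$ by the same constant. By Claim~\ref{clm:band}, the clean blocks contribute at most $4\cdot5\delta$ to the squared error. By \eqref{eq:changes}, the other blocks contribute at most $4\delta$.
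\end{proof}

\begin{claim}\label{clm:sim}
Let $|u|=k<h$. If $|g|\le1$ and $g$ is constant on $B_{kA}$-blocks, then
\[
\|Q_ug-g\wt f_u\|\le\eps_k:=(9\cdot2^k-7)\sqrt\delta .
\]
\end{claim}
\begin{proof}
For $k=0$ this follows from $\|y-\wt f_\varnothing\|\le2\sqrt\delta$. Assume the claim for $u$, and let $g$ be constant on $B_{(k+1)A}$-blocks. Put $g'=g\wt f_{ui}\wt f_u$. By induction and Claim~\ref{clm:mult},
\[
\|M_{k,i}Q_ug-g'\|\le\eps_k+5\sqrt\delta .
\]
Apply \eqref{eq:changes} to $f_{ui}f_u$. It shows that $g'$ becomes constant on $B_{kA}$-blocks after it is set to zero on at most $\delta m$ positions. This changes $g'$ by at most $\sqrt\delta$ in norm. By induction again, $\|Q_ug'-g'\wt f_u\|\le\eps_k+2\sqrt\delta$. Since $g'\wt f_u=g\wt f_{ui}$, we get $\|Q_{ui}g-g\wt f_{ui}\|\le2\eps_k+7\sqrt\delta=\eps_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $|u|=h-1$ and $\psi=Q_u1$, and recall that $\wt f_{ui}=x_{ui}$. Claims~\ref{clm:mult} and~\ref{clm:sim} give
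\[
\|M_{h-1,i}\psi-x_{ui}\psi\|\le2\eps_{h-1}+5\sqrt\delta\le18q\sqrt\delta .
\]
The decoder errs with probability $\frac14\|M_{h-1,i}\psi-x_{ui}\psi\|^2\le81q^2\delta<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(1)]
Take $h=1$. Then $a_\varnothing$ is a constant whose binary digits are the message. One query prepares the state $y$, and we measure it with the projections $\Pi_0,\dots,\Pi_{A-1},E_A$. By Claim~\ref{clm:band}, the outcome differs from $a_\varnothing$ with probability at most $(2\sqrt\delta+\sqrt{5\delta})^2\le18\delta$.
\end{proof}

\section{The Error Distribution}\label{sec:channel}

Fix $\delta$, a degree $d$, and a word $y\in\{\pm1\}^m$. Let $J=\lceil\log m\rceil$, and extend $y$ by zeros to length $2^J$. Let $R$ be the power of two in $[32J/\delta,64J/\delta)$.

From now on a \emph{block} is a dyadic subinterval of $[0,2^J)$. A block is a \emph{leaf} if it has length $1$. Any other block $I$ has a left half $I_0$ and a right half $I_1$, its \emph{children}.

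A \emph{schedule} assigns to each non-leaf block $I$ a power of two $\sigma_I\ge\max\{1,|I|/R\}$. The \emph{cost} $s_I$ of $I$ is $\sigma_I$ if $\sigma_I\ge2$, and is $0$ if $\sigma_I=1$ or $I$ is a leaf. The schedule is \emph{affordable} if $\sum_Is_I\le\delta2^J/4$.

\paragraph{Description of the error distribution}
For each block we define a length $\ell_I$ and a random function $Z_I:\Z\to\{-1,0,1\}$ supported on $[0,\ell_I)$. For a leaf $I=\{t\}$, put $\ell_I=1$ and $Z_I(0)=y_t$. For any other block, proceed as follows.
\begin{description}
\item[Step 1] Concatenate the children: $Y_I(t)=Z_{I_0}(t)+Z_{I_1}(t-\ell_{I_0})$.
\item[Step 2] Draw an independent $U_I\sim\mu_{\sigma_I}$. Put $Z_I(t)=Y_I(t-U_I)$ and $\ell_I=\ell_{I_0}+\ell_{I_1}+2\sigma_I-2$.
\end{description}
Let $Z$ be the function obtained at the root. Its nonzero entries are the symbols of $y$, in order, and each has moved right by at most $\sum_I(2\sigma_I-2)\le2\sum_Is_I$. For an affordable schedule this is at most $\delta m$. So $Z$ is supported on $[0,m')$, where $m'=m+\lfloor\delta m\rfloor$.

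The channel outputs the first $m'$ entries of $Z$, with each zero replaced by an independent uniform sign. The output is always obtained from $y$ by $\lfloor\delta m\rfloor$ insertions. A multilinear polynomial has the same expectation on the output as on $Z$. Consequently, if we fix an affordable schedule for each codeword of a $(q,\delta,\eps)$-insdel LQDC, then its decoder provides the polynomials $p_i$ required by Lemma~\ref{lem:info}, with $d=2q$.

\subsection{The evolution of cumulants}

For $\omega\in\T^r$ let
\[
\kappa^r_I(\omega)=\cum\big(\wh Z_I(\omega_1),\dots,\wh Z_I(\omega_r)\big),
\]
and define $\wt\kappa^r_I$ in the same way from $Y_I$. A tilde will always denote a quantity after Step 1 and before Step 2. At a leaf $\{t\}$ we have $\kappa^1_I=y_t$ and $\kappa^r_I=0$ for $r\ge2$.

The two children are independent, so
\begin{equation}\label{eq:concat}
\wt\kappa^r_I=\kappa^r_{I_0}+e(\Omega\ell_{I_0})\,\kappa^r_{I_1}.
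\end{equation}
Since $\wh Z_I(\omega_k)=e(\omega_kU_I)\wh Y_I(\omega_k)$, equation \eqref{eq:total} gives
\begin{equation}\label{eq:shift}
\kappa^r_I=\wh\mu_{\sigma_I}(\Omega)\,\wt\kappa^r_I+N^r_I,\qquad
N^r_I(\omega)=\sum_{\pi\in\cP^+_r}\cum\big(e(\Omega_BU_I):B\in\pi\big)\prod_{B\in\pi}\wt\kappa^{|B|}_I(\omega_B).
\end{equation}
The term $N_I^r$ is the new cumulant created by the shift. It vanishes if $r=1$ or $\sigma_I=1$.

We have $|e(\Omega U_I)-1|\le13\,\eta_{\sigma_I}(\Omega)$. Subtracting $1$ from each argument of the cumulants in \eqref{eq:shift} therefore yields
\begin{equation}\label{eq:new}
|N^r_I(\omega)|\le\sum_{\pi\in\cP^+_r}(13|\pi|)^{|\pi|}\prod_{B\in\pi}\eta_{\sigma_I}(\Omega_B)\,\big|\wt\kappa^{|B|}_I(\omega_B)\big| .
\end{equation}

\subsection{A majorant independent of the codeword}

Let $D_r=\mathsf A_r(3RJ)$ and $X_r=\mathsf S_r(3RJ)$. Since $R\ge32J$, Lemma~\ref{lem:rec} gives
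\begin{equation}\label{eq:D}
D_r\le(156RJd^2)^{2d}\le(dR)^{6d}\qquad(r\le d).
\end{equation}

\begin{lemma}\label{lem:envelope}
There are nonnegative continuous functions $H^r_j$ and $G^r_j$ on $\T^r$, depending on neither $y$ nor the schedule, with the following properties. For every block $I$ of length $2^j$ we have $|\kappa^r_I|\le H^r_j$, and $|N^r_I|\le G^r_j$ if $j\ge1$. Moreover,
\[
\|H^r_j\|_1\le D_r,\qquad \|(G^r_j)^\flat\|_\infty\le2^{j-1}X_r .
\]
\end{lemma}
\begin{proof}
Let $H_0^1=1$, and let $H^r_0=0$ for $r\ge2$. For $j\ge1$ put
\[
G^r_j(\omega)=\sum_{\pi\in\cP^+_r}(26|\pi|)^{|\pi|}\prod_{B\in\pi}H^{|B|}_{j-1}(\omega_B),\qquad
H^r_j=2g_{2^j/R}(\Omega)\,H^r_{j-1}+G^r_j .
\]
The pointwise bounds follow by induction on $j$ from \eqref{eq:concat}--\eqref{eq:new}, because $|\wh\mu_{\sigma_I}|\le g_{\sigma_I}\le g_{2^j/R}$.

We now show, by induction on $r$, that for all $j\le J$,
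\[
\|(H^r_j)^\flat\|_\infty\le2^jJX_r\le2^jD_r\qquad\text{and}\qquad\|H^r_j\|_1\le D_r .
\]
The bounds for smaller orders, together with \eqref{eq:young}, give $\|G^r_j\|_1\le X_r$ and $\|(G^r_j)^\flat\|_\infty\le2^{j-1}X_r$. Hence
\[
2^{-j}\|(H^r_j)^\flat\|_\infty\le2^{-(j-1)}\|(H^r_{j-1})^\flat\|_\infty+X_r/2 .
\]
The left side starts at $1$ or $0$ when $j=0$. As $J\ge4$, it stays below $JX_r$. Finally, $\|H_0^r\|_1\le1$, and for $j\ge1$,
\[
\|H^r_j\|_1\le2\,\|g_{2^j/R}\|_1\,\|(H^r_{j-1})^\flat\|_\infty+X_r\le(2RJ+1)X_r\le D_r .\qedhere
\]
\end{proof}

Combining this lemma with \eqref{eq:moments}, \eqref{eq:D} and Lemma~\ref{lem:rec} gives the majorant needed in Lemma~\ref{lem:info}.

\begin{corollary}\label{cor:envelope}
For $r\le d$, every word and every schedule, the $r$-th Fourier moment of $Z$ is bounded pointwise by a fixed function $\mathcal H^r$ with $\|\mathcal H^r\|_1\le D:=2(dR)^{6d}$.
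\end{corollary}

\section{Lower Bounds for One Query and for Private-Key Codes}\label{sec:obl}

\begin{proof}[Proof of Theorem~\ref{thm:obl} and Theorem~\ref{thm:one}(2)]
For every non-leaf block other than the root, let $\sigma_I$ be the least power of two that is at least $\max\{1,|I|/R\}$. At the root take the least power of two $\sigma\ge\max\{1,\delta2^J/16\}$. The root costs at most $\delta2^J/8$, and the other blocks cost at most $2J2^J/R\le\delta2^J/16$ in total. So this schedule is affordable, and it does not depend on the word.

By averaging, we may fix the key and any other randomness of the encoder while keeping the success probability at least $1/2+\eps$. Apply Lemma~\ref{lem:info} with $d=2q$ and $\Lambda=D$, using Corollary~\ref{cor:envelope}. This gives $n\le\eps^{-2}(qR)^{O(q)}$, which is the first bound of Theorem~\ref{thm:obl}.

Now let $q=1$, and let $Y$ be the root function before its shift. Parseval's identity gives $\|\wh Y\|_2^2=m$. Since $\cM^r=\wh\mu_\sigma(\Omega)\,\E\prod_k\wh Y(\omega_k)$, Cauchy--Schwarz and Lemma~\ref{lem:kernel} give
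\[
\|\cM^1\|_1\le\sqrt{m/\sigma},\qquad
\|\cM^2\|_1\le\|\wh\mu_\sigma\|_1\,\sup_\Omega\,\E\int|\wh Y(\alpha)|\,|\wh Y(\Omega-\alpha)|\,d\alpha\le m/\sigma .
\]
We may therefore take $\Lambda=16/\delta$, and Lemma~\ref{lem:info} gives $n=O(\delta^{-2}\eps^{-2}\log R)$.
\end{proof}

\section{Doubly Exponential Lower Bounds for $q$ Queries}\label{sec:main}

Set
\[
K=10d\log(dR),\qquad \beta=2^{15}dK^3/\delta,\qquad \Lambda_r=\mathsf A_r(\beta),\qquad \Gamma_r=\mathsf S_r(\beta).
\]
Thus $\Lambda_r=\beta\Gamma_r$ and $\Gamma_r\ge1$. We also have $K\ge\log R+1$, and by \eqref{eq:D}, $K\ge\ln(1+4D_r)$ for $r\le d$. The goal of this section is the following proposition.

\begin{proposition}\label{prop:wiener}
Every $y\in\{\pm1\}^m$ has an affordable schedule such that $\|\kappa^r_I\|_1\le\Lambda_r$ for all blocks $I$ and all $r\le d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:wiener}]
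Let $d=2q$, and give each codeword the schedule from the proposition. By \eqref{eq:moments} and Lemma~\ref{lem:rec}, the Fourier moments of order at most $d$ have $L^1$ norm at most $\Lambda=2(52\beta d^2)^{2d}$. Lemma~\ref{lem:info} and Corollary~\ref{cor:envelope} give
\[
n\le8\eps^{-2}d^2(6d)^{2d}\Lambda^2K .
\]
Let $\xi=(q/\delta)\log\log m\ge2$. Each of $d$, $K$ and $\beta$ is at most $\xi^{O(1)}$, so $n\le\eps^{-2}\xi^{O(q)}$.
\end{proof}

\subsection{Splitting the cumulants}

Fix an order $r\le d$. We drop it from the notation when no confusion can arise. We split $\kappa_I$ into a main part, which is described by nonnegative densities, and a remainder. The definitions in this subsection and the next make sense for every schedule.

A \emph{label} is a pair $a=(\alpha,\iota)$ with $\alpha\in\T^{r-1}$ and $\iota\in\{1,\mathrm i,-1,-\mathrm i\}$. The symbol $\int da$ means integration over $\alpha$ and summation over $\iota$. For a non-leaf block $I$, let $N_I(\alpha,0)$ be the value of $N_I$ at $\Omega=0$, and put
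\[
\zeta_I(\alpha,\iota)=\max\{0,\operatorname{Re}(\bar\iota\,N_I(\alpha,0))\},\qquad P_I=\mu_{|I|/2}.
\]
Then
\[
\sum_\iota\iota\,\zeta_I(\alpha,\iota)=N_I(\alpha,0),\qquad \zeta_I(\alpha,\iota)\le|N_I(\alpha,0)|,\qquad \int\zeta_I\,da\le2N_I^\flat(0).
\]
The distribution $P_I$ is supported on $[0,|I|)$, and $\max P_I=\|\wh P_I\|_1=2/|I|$.

We define densities $W_I(t;a)\ge0$, supported on $t\in[0,\ell_I)$. At a leaf $\{t_0\}$, put $W_I(0;\iota)=1$ if $r=1$ and $y_{t_0}=\iota$, and let all other values be $0$. At any other block, put
\begin{equation}\label{eq:W}
\wt W_I(t;a)=W_{I_0}(t;a)+W_{I_1}(t-\ell_{I_0};a),\qquad
W_I(\cdot\,;a)=\mu_{\sigma_I}*\wt W_I(\cdot\,;a)+\zeta_I(a)P_I .
\end{equation}
Taking Fourier transforms in $t$, define
\[
w_I(\Omega)=\int|\wh W_I(\Omega;a)|\,da,\qquad
V_I(\alpha,\Omega)=\kappa_I(\alpha,\Omega)-\sum_\iota\iota\,\wh W_I(\Omega;\alpha,\iota).
\]
Define $\wt w_I$ and $\wt V_I$ in the same way from $\wt W_I$ and $\wt\kappa_I$. Then
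\begin{equation}\label{eq:split}
\kappa_I^\flat\le w_I+V_I^\flat,\qquad \wt\kappa_I^\flat\le\wt w_I+\wt V_I^\flat,\qquad \wt w_I\le w_{I_0}+w_{I_1}.
\end{equation}
The remainder $V_I$ is zero at the leaves. By \eqref{eq:concat}, \eqref{eq:shift} and \eqref{eq:W}, it evolves as
\begin{equation}\label{eq:V}
\wt V_I=V_{I_0}+e(\Omega\ell_{I_0})V_{I_1},\qquad V_I=\wh\mu_{\sigma_I}(\Omega)\wt V_I+F_I,
\end{equation}
where
\[
F_I(\alpha,\Omega)=N_I(\alpha,\Omega)-\wh P_I(\Omega)N_I(\alpha,0).
\]
Note that $F_I(\alpha,0)=0$.

\subsection{An entropy potential}

Using Lemma~\ref{lem:envelope}, define a positive weight on labels by
\[
\nu(\alpha,\iota)=\frac1{4D_r}\Big(1+\sum_{j=1}^J2^{1-j}G^r_j(\alpha,0)\Big).
\]
Its integral is at most $(1+JX_r)/D_r\le1$.

For each label, concatenation and convolution do not increase the largest value of the densities, because the two children have disjoint supports. The last term of \eqref{eq:W} adds at most $2^{1-j}G^r_j(\alpha,0)$ when $|I|=2^j$. Therefore
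\begin{equation}\label{eq:density}
W_I(t;a)\le4D_r\,\nu(a).
\end{equation}

Let $\psi(z)=(1+z)\ln(1+z)-z$. On $z\ge0$ this function is nonnegative, with $\psi(0)=0$, $\psi'(z)=\ln(1+z)$ and $\psi''(z)=1/(1+z)$. Define
\[
\Phi(W)=\sum_t\int\nu(a)\,\psi\Big(\frac{W(t;a)}{\nu(a)}\Big)\,da,\qquad
\Delta_I=\Phi(\wt W_I)-\Phi(\mu_{\sigma_I}*\wt W_I).
\]
By convexity $\Delta_I\ge0$. The next lemma says that these drops are small in total, and that each one controls the high frequencies of $\wt w_I$. Sums over blocks range over non-leaf blocks.

\begin{lemma}\label{lem:potential}
For every non-leaf block $I$ the following hold.
\begin{enumerate}
\item $\sum_{I'\subseteq I}\Delta_{I'}\le K\big(|I|+2\sum_{I'\subsetneq I}N_{I'}^\flat(0)\big)$.
\item If $\sigma_I\ge2$, then $\|\eta_{\sigma_I}\wt w_I\|_2^2\le4\,(1+\|\wt w_I\|_1)\,\Delta_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:density}, we only evaluate $\psi$ on $[0,4D_r]$, where $\psi'\le K$. So each leaf has potential at most $K$. For the same reason, adding $\zeta_{I'}P_{I'}$ raises the potential by at most $K\int\zeta_{I'}\,da\le2KN_{I'}^\flat(0)$. The potential is additive under concatenation, since the supports are disjoint. Telescoping over the subtree of $I$ and using $\Phi(\mu_{\sigma_I}*\wt W_I)\ge0$ proves the first item.

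For the second item, write $\sigma=\sigma_I$. Fix a label $a$, and let $f_a=\wt W_I(\cdot\,;a)$. Let $\Delta(a)$ be the contribution of this label, so that $\Delta_I=\int\Delta(a)\,da$. On $[0,\max f_a]$, the function $z\mapsto\nu(a)\psi(z/\nu(a))$ has second derivative at least $1/(\nu(a)+\max f_a)$. Apply the resulting quantitative form of Jensen's inequality to $f_a(t-U_I)$, and sum over $t$. This gives
\[
2(\nu(a)+\max f_a)\,\Delta(a)\ \ge\ \sum_t\operatorname{Var}f_a(t-U_I)
=\int|\wh f_a|^2(1-|\wh\mu_\sigma|^2)\ \ge\ \tfrac12\|\eta_\sigma\wh f_a\|_2^2 ,
\]
where the last step is Lemma~\ref{lem:kernel}. Also $\max f_a\le\|\wh f_a\|_1$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\|\eta_\sigma\wt w_I\|_2\le\int\|\eta_\sigma\wh f_a\|_2\,da
\le2\int\sqrt{(\nu(a)+\|\wh f_a\|_1)\,\Delta(a)}\;da
\le2\sqrt{(1+\|\wt w_I\|_1)\,\Delta_I}.\qedhere
\]
\end{proof}

\subsection{Choosing the schedule}

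We choose the schedule from the leaves upward. Let $\theta_r=\Lambda_r/(8K)$, and for a non-leaf block $I$ let
\[
c_I=\sum_{I'\subsetneq I}s_{I'}\min\Big\{1,\frac{R|I'|}{|I|}\Big\}.
\]
The number $c_I$ and the functions $\wt w^r_I$ depend only on choices made strictly below $I$. Let $\sigma_I$ be the least power of two $\sigma\ge1$ that satisfies all of the following.
\begin{description}
\item[(R1)] $\sigma\ge|I|/R$.
\item[(R2)] $\sigma\ge c_I/(4K)$.
\item[(R3)] $\|\eta_{\sigma'}\wt w^r_I\|_2\le\theta_r\sqrt{\sigma'}$ for all $r\le d$ and all powers of two $\sigma'\ge\sigma$.
\end{description}
Such a $\sigma$ exists because each $\wt w_I^r$ is bounded. By (R1), this defines a schedule.

\begin{lemma}\label{lem:invariants}
For this schedule, the following hold for every block $I$ and every $r\le d$. Item (b) concerns non-leaf blocks only.
\begin{enumerate}
\item[(a)] $\sum_{I'\subseteq I}s_{I'}\le\delta|I|/4$.
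\item[(b)] $\|(N^r_I)^\flat\|_\infty\le\Gamma_rs_I$, \ $\|F^r_I\|_1\le2\Gamma_r$, \ and \ $(F^r_I)^\flat(\Omega)\le26\,\Gamma_rs_I\min\{1,|I|\,|\Omega|\}$.
\item[(c)] $\|w^r_I\|_1\le\Lambda_r/2$.
\item[(d)] $\|V^r_I\|_1\le106K\Gamma_r$.
\end{enumerate}
\end{lemma}

Item (a) at the root says that the schedule is affordable. Items (c) and (d), with \eqref{eq:split}, give $\|\kappa^r_I\|_1\le\Lambda_r$. So the lemma implies Proposition~\ref{prop:wiener}.

\begin{proof}
The statement is clear for leaves. Let $I$ be a non-leaf block, and assume the statement for all blocks strictly inside $I$ and all $r\le d$. In particular,
\begin{equation}\label{eq:IH}
\sum_{I'\subsetneq I}s_{I'}\le\frac{\delta|I|}4,\qquad\text{and}\qquad \|\wt w^r_{I'}\|_1\le\Lambda_r\ \text{ for all non-leaf }I'\subseteq I .
\end{equation}
We proceed through four claims.

\begin{claim}\label{clm:cost}
Item (a) holds for $I$.
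\end{claim}
\begin{proof}
If $I'\subseteq I$ has positive cost, then $\sigma_{I'}/2$ violates one of the three rules at $I'$. We bound the total cost due to each rule.

A violation of (R1) means $s_{I'}<2|I'|/R$. There are at most $J$ levels, so these blocks cost at most $2J|I|/R\le\delta|I|/16$.

A violation of (R2) means $s_{I'}<c_{I'}/(2K)$. We have $\sum_{k\ge1}\min\{1,R2^{-k}\}=\log R+1\le K$. Exchanging the order of summation and using \eqref{eq:IH}, we get $\sum_{I'\subseteq I}c_{I'}\le K\delta|I|/4$. So these blocks cost at most $\delta|I|/8$.

A violation of (R3) must occur at $\sigma'=\sigma_{I'}/2$, for some order $r$. Lemma~\ref{lem:potential}(2) and \eqref{eq:IH} then give
\[
\theta_r^2\,s_{I'}/2<\|\eta_{\sigma_{I'}/2}\,\wt w^r_{I'}\|_2^2\le\|\eta_{\sigma_{I'}}\wt w^r_{I'}\|_2^2\le8\Lambda_r\Delta^r_{I'} .
\]
That is, $s_{I'}<2^{10}K^2\Delta^r_{I'}/\Lambda_r$. By Lemma~\ref{lem:potential}(1), item (b) below $I$, and \eqref{eq:IH},
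\[
\sum_{I'\subseteq I}\Delta^r_{I'}\le K\big(|I|+\Gamma_r\delta|I|/2\big)\le2K\Gamma_r|I| .
\]
Summing over $r\le d$, these blocks cost at most $2^{11}dK^3|I|/\beta=\delta|I|/16$.

The three bounds add up to $\delta|I|/4$.
\end{proof}

Claim~\ref{clm:cost} implies that $s_I\le|I|/4$, that $\sigma_I\le|I|/2$, and that $\ell_I\le2|I|$. From now on write $\sigma=\sigma_I$.

\begin{claim}\label{clm:pre}
For every $r\le d$,
\[
\|(\wt V^r_I)^\flat\|_\infty\le104K\Gamma_r\sigma,\qquad \|\wt\kappa^r_I\|_1\le2\Lambda_r,\qquad \|\eta_\sigma(\wt\kappa^r_I)^\flat\|_2\le\Lambda_r\sqrt\sigma .
\]
\end{claim}
\begin{proof}
Unrolling \eqref{eq:V} writes $\wt V_I$ as a sum over non-leaf $I'\subsetneq I$. The term for $I'$ is $F_{I'}$, times a phase, times the factors $\wh\mu_{\sigma_{I''}}(\Omega)$ for $I'\subsetneq I''\subsetneq I$. We show that its profile is at most
\[
26\,\Gamma_rs_{I'}\min\{1,R|I'|/|I|\}.
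\]
If $I'$ is a child of $I$, then the minimum is $1$ and this follows from (b). Otherwise one of the factors belongs to a child $I''$ of $I$. By (R1) we have $\sigma_{I''}\ge|I|/(2R)$, and so $|\Omega|\,|\wh\mu_{\sigma_{I''}}(\Omega)|\le R/|I|$. The bound again follows from (b). Summing over $I'$ and using (R2), we obtain $\wt V_I^\flat\le26\Gamma_rc_I\le104K\Gamma_r\sigma$.

The second bound follows from \eqref{eq:concat} and from (c) and (d) for the children.

For the third bound, (d) for the children gives $\|\wt V_I\|_1\le212K\Gamma_r$. Therefore
\[
\|\wt V_I^\flat\|_2\le\big(\|\wt V_I^\flat\|_\infty\|\wt V_I\|_1\big)^{1/2}\le150K\Gamma_r\sqrt\sigma .
\]
By \eqref{eq:split} and (R3), $\|\eta_\sigma\wt\kappa_I^\flat\|_2\le(\theta_r+150K\Gamma_r)\sqrt\sigma\le\Lambda_r\sqrt\sigma$.
\end{proof}

\begin{claim}\label{clm:new}
Items (b) and (d) hold for $I$.
\end{claim}
\begin{proof}
If $r=1$ or $\sigma=1$, then $N_I=F_I=0$ and (b) is trivial. Otherwise apply \eqref{eq:young} with $p=p'=2$ to each term of \eqref{eq:new}. By Claim~\ref{clm:pre}, two of the parts contribute $\Lambda_{|B|}\sqrt\sigma$ each, and every other part contributes $2\Lambda_{|B|}$. Comparing with \eqref{eq:rec}, we get $\|N_I^\flat\|_\infty\le\Gamma_rs_I$. Using the $L^1$ bound for every part instead gives $\|N_I\|_1\le\Gamma_r$. It follows that
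\[
\|F_I\|_1\le\Gamma_r+\frac2{|I|}\Gamma_rs_I\le2\Gamma_r,\qquad \|F_I^\flat\|_\infty\le2\Gamma_rs_I .
\]

For fixed $\alpha$, each of $\kappa_I$, $\wh\mu_\sigma\wt\kappa_I$ and $\wh P_I$ is a trigonometric polynomial in $\Omega$ with frequencies in $[0,\ell_I)$. For the first two, substitute $\omega_r=\Omega-\omega_1-\dots-\omega_{r-1}$ and use multilinearity of the cumulant. Hence the same holds for $F_I$.

Given $\Omega_0$, choose a measurable unimodular $\gamma(\alpha)$ with $\gamma(\alpha)F_I(\alpha,\Omega_0)=|F_I(\alpha,\Omega_0)|$. The trigonometric polynomial $\Omega\mapsto\int\gamma(\alpha)F_I(\alpha,\Omega)\,d\alpha$ has degree at most $2|I|$, is bounded by $2\Gamma_rs_I$, and vanishes at $0$. By Bernstein's inequality, its value $F_I^\flat(\Omega_0)$ at $\Omega_0$ is at most $8\pi\Gamma_rs_I|I|\,|\Omega_0|$. As $8\pi<26$, this proves (b).

Finally, \eqref{eq:V} and Claim~\ref{clm:pre} give
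\[
\|V_I\|_1\le\|\wh\mu_\sigma\|_1\,\|\wt V_I^\flat\|_\infty+\|F_I\|_1\le104K\Gamma_r+2\Gamma_r\le106K\Gamma_r ,
\]
which is (d).
\end{proof}

\begin{claim}\label{clm:main}
Item (c) holds for $I$.
\end{claim}
\begin{proof}
By \eqref{eq:W} and (b),
\[
\|w_I\|_1\le\int|\wh\mu_\sigma|\,\wt w_I\,d\Omega+\frac2{|I|}\cdot2\Gamma_rs_I ,
\]
and the last term is at most $\Gamma_r$. We split the integral into three ranges.

\emph{High frequencies, $|\Omega|\ge1/\sigma$.} Here $\eta_\sigma=1$. Since $\|\wh\mu_\sigma\|_2^2\le1/\sigma$, Cauchy--Schwarz and (R3) bound this range by $\theta_r$.

\emph{Middle frequencies, $1/|I|\le|\Omega|<1/\sigma$.} This range is covered by the shells $1/(2\sigma')\le|\Omega|<1/\sigma'$ for $\sigma'=\sigma,2\sigma,\dots,|I|/2$. By (R1) there are at most $\log R$ shells. Each has measure at most $1/\sigma'$, and $\eta_{\sigma'}\ge1/2$ on it. By Cauchy--Schwarz and (R3), each shell contributes at most $2\theta_r$.

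\emph{Low frequencies, $|\Omega|<1/|I|$.} Since $\wt W_I\ge0$, the function $\wt w_I$ is at most the total mass of $\wt W_I$. By \eqref{eq:W}, (b) and \eqref{eq:IH}, this mass is at most
\[
|I|+2\Gamma_r\sum_{I'\subsetneq I}s_{I'}\le2\Gamma_r|I| .
\]
So this range contributes at most $4\Gamma_r$.

Altogether,
\[
\|w_I\|_1\le(1+2\log R)\,\theta_r+5\Gamma_r\le\Lambda_r/4+5\Gamma_r\le\Lambda_r/2 .\qedhere
\]
\end{proof}

This completes the induction. Lemma~\ref{lem:invariants} follows, and with it Proposition~\ref{prop:wiener} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
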